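# Two-loop structure factor of thin films near bulk criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point correlation function of an $O(n)$ film with ordinary surfaces is calculated to second order in $\epsilon=4-d$. The result covers arbitrary lateral momentum, depths and thickness, and all $T\ge T_c$. At $T_c$ the vertex function is an explicit matrix. The universal amplitudes of the temperature and thickness cusps seen under grazing incidence are obtained to the same order. For the thickness cusp the new term is much larger than the one-loop term. The product rule obeyed at one loop fails in every film.

## I. Introduction

Near a bulk critical point the correlation length $\xi$ becomes comparable with the thickness $L$ of a film, so that local correlations feel both surfaces. Scattering under grazing incidence probes these correlations through the function $G(p,z_1,z_2,L,t)$, where $p$ is the lateral momentum, $z_{1,2}$ are depths, and $t$ is the reduced temperature.

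Klimpel and Dietrich [1], following Nemirovsky and Freed [2], calculated $G$ to first order in $\epsilon$. They found three cusps, $p^{\eta_\|-1}$, $\xi^{1-\eta_\|}$ and $L^{1-\eta_\|}$, with universal amplitudes $A_1$, $B_1$ and $C_1$. Their result obeys the product rule of Parry and Swain [3]. They left open whether the finite-size term of the susceptibility carries a power-law prefactor with an exponent of order $\epsilon^2$.

At first order the self-energy is a local potential and $\eta=0$. The second order, where nonlocality appears, is known for the bulk [4] and for the critical half-space [5,6], where conformal invariance applies. Two-loop surface graphs have also been used to compute exponents [7,8], and higher loops to compute critical one-point functions [9]. For $n=\infty$ and $d=3$ there are exact half-space results [10]. A finite $L$ or $\xi$ breaks conformal invariance, and I know of no second-order result for the scaling function of $G$ in either geometry under these conditions.

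This paper supplies that result within renormalized perturbation theory. Section II derives the vertex function. Section III discusses $G$, and Sec. IV the cross section. A summary and three appendices with the calculations follow.

## II. Field-theoretical model

The Hamiltonian of the $n$-component field is
$$\mathcal H=\int d^{d-1}r\int_0^L dz\,\Big[\tfrac12(\nabla\Phi)^2+\tfrac\tau2\Phi^2+\tfrac g{4!}(\Phi^2)^2\Big],$$
with $\Phi=0$ at $z=0,L$. For points off the surfaces, bulk counterterms suffice [7]. We set $g=\mu^\epsilon(4\pi)^{d/2}uZ_u$ with $Z_u=1+(n+8)u/3\epsilon$, and use the known expansions [7]
$$u^*=\frac{3\epsilon}{n+8}+\frac{9(3n+14)\epsilon^2}{(n+8)^3},\qquad \eta=\frac{(n+2)\epsilon^2}{2(n+8)^2},$$
$$a\equiv2-\eta_\|=\frac{n+2}{n+8}\epsilon+\frac{(n+2)(17n+76)}{2(n+8)^3}\epsilon^2 .$$
Up to $O(\epsilon^3)$ they imply
$$\tfrac{n+2}{3}u^*=a+\eta,\qquad a\epsilon=a^2+12\eta. \tag{2.1}$$
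These identities will put the entire dependence on $n$ into $a$ and $\eta$.

Let $m=1/\xi$, where $\xi$ is the true bulk correlation length. Write the free bulk propagator of mass $m$ as $N_d\mathcal D_d(x)$, with $N_d=\Gamma(1-\epsilon/2)/4\pi^{2-\epsilon/2}$. For an arbitrary length $\ell$ one has $\ell^{-\epsilon}\mathcal D_d=\mathcal D+\epsilon\mathcal D'+\dots$, where
$$\mathcal D=\frac{mK_1(mx)}{x},\qquad \mathcal D'=\frac{\mathcal D}{2}\Big[\ln\frac{2x}{m\ell^2}-C_E\Big]-\frac{K_0(mx)}{2x^2},$$
and $C_E$ is Euler's constant. Square brackets denote the image sum
$$[f](x,x')=\sum_{k\in\mathbb Z}\sum_\pm\pm f(\mathbf r-\mathbf r',\,z\mp z'-2kL).$$
Put $\mathcal G=[\mathcal D]$ and $G_0=\mathcal G/4\pi^2$. The functions $h(z)$, $h'(z)$ and $h_d(z)$ are $[\mathcal D]$, $[\mathcal D']$ and $[\mathcal D_d]$ at $x'=x$, with the direct term omitted. The symbol Pf means: integrate over $|x-x'|>\delta$, let $\delta\to0$, and replace the divergent $\ln\delta$ by $\ln\ell$.

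**Two-loop result.** Up to $O(\epsilon^3)$ and an overall normalization,
$$G^{-1}=-\nabla^2+m^2+V(z)+\eta\,\mathcal K, \tag{2.2}$$
$$V=(2a-a^2)h+a^2v,\qquad v=2h'-\frac1{\pi^2}\,\mathrm{Pf}\!\int d^4x'\,\mathcal G^2(x,x')\,h(z'), \tag{2.3}$$
$$\mathcal K=\mathcal K_b(-\nabla^2)+(24h'-10h)\,\delta(x-x')-\frac4{\pi^2}\,\mathrm{Pf}\big(\mathcal G^3-[\mathcal D^3]\big). \tag{2.4}$$
Both $v$ and $\mathcal K$ are independent of $n$ and $\ell$. The bulk term is
$$\mathcal K_b(k^2)=\zeta_b(k^2+m^2)-(k^2+m^2)^2\!\int\!\frac{2\Omega\,\varrho(\Omega)\,d\Omega}{(\Omega^2-m^2)^2(\Omega^2+k^2)}. \tag{2.5}$$
Here $\varrho$ is defined by $\frac4{\pi^2}\int d^3r\,\mathcal D^3=\int d\Omega\,\varrho\,e^{-\Omega|z|}$, and
$$\zeta_b=\lim_{\Lambda\to\infty}\Big[\int^\Lambda \frac{2\Omega\varrho\,d\Omega}{(\Omega^2-m^2)^2}-\ln\Lambda\Big].$$
This choice gives $\mathcal K_b=-k^2\ln k$ at $m=0$. Consequently
$$G=G_0-G_0(V+\eta\mathcal K)G_0+4a^2\,G_0hG_0hG_0+O(\epsilon^3). \tag{2.6}$$
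The integrals in (2.6) converge at the walls, because $G_0$ vanishes there linearly.

**Derivation.** Expand around the true mass $m$, so that the bulk tadpoles cancel. The part $[\mathcal D_d^3]$ of the sunset graph acts on odd $2L$-periodic functions exactly as the bulk sunset does. After mass and field renormalization it gives (2.5).

With $c_1=(n+2)/6$ and $c_2=(n+2)/18$, the remaining self-energy is
$$\Big[c_1gN_dh_d-c_1^2g^2N_d^3\!\int\!\mathcal G_d^2h_d\Big]\delta(x-x')-c_2g^2N_d^3\big(\mathcal G_d^3-[\mathcal D_d^3]\big),$$
where $\mathcal G_d=[\mathcal D_d]$. Its only poles come from
$$N_d\mathcal D_d^2=\frac{\ell^\epsilon}{\epsilon(2-\epsilon)}\,\delta(x)+N_4\,\mathrm{Pf}\,\mathcal D^2+O(\epsilon).$$
This factor occurs once in the double tadpole and three times in the sunset, each time multiplying $h_d$. Note that $c_1^2+3c_2=c_1(n+8)/6$. Choosing $\mu\ell=2e^{-C_E/2}$, the total coefficient of $\ell^{-\epsilon}h_d$ is
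$$4c_1u\Big[1+\frac{n+8}{3}\frac u\epsilon-\frac{n+8}{6}\frac{4u}{\epsilon(2-\epsilon)}\Big]=4c_1u\Big[1-\frac{n+8}6u\Big].$$
At $u^*$, Eq. (2.1) turns this into $2a-a^2-10\eta$. Multiplication by $h+\epsilon h'$ produces the additional term $(2a^2+24\eta)h'$. The finite parts have coefficients $c_1^2g^2N_4^3=a^2/\pi^2$ and $c_2g^2N_4^3=4\eta/\pi^2$. Collecting terms gives (2.2)–(2.4).

The exponent $\nu$ provides a check. Let $Y=\ln(m\ell/2)+C_E$. For $m\to0$ the terms of $24h'-10h$ containing $\ln m$ are $m^2(6Y^2-Y)$. Those of the mass subtraction are $m^2(5Y-6Y^2)$. Their sum $4m^2Y$ reproduces the known relation $1/\nu=2-a+4\eta+O(\epsilon^3)$.

## III. Explicit properties of the two-point correlation function

At $T_c$ the vertex can be written explicitly. Take $L=\pi$ and the basis $\sqrt{2/\pi}\sin jz$, $j\ge1$. Matrix elements vanish unless $j\equiv k \pmod 2$. Appendix B shows that
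$$v=-\tfrac14-\tfrac16C_E-2\zeta'(-1)+\sum_{q\ge1}\rho_q\cos2qz,\qquad \rho_q=2q[\Psi(q)-\ln q]+1+\frac1{6q}, \tag{3.1}$$
where $\Psi$ is the digamma function, and that
$$\begin{aligned}\mathcal K_{jk}={}&(26-24\ln2)h_{jk}+24\tilde h_{jk}+12\min(j,k)\,f(\max(j,k))\\&-\delta_{jk}\big[4f(j)+12\Delta_j+\tfrac12(j^2+p^2)\ln(j^2+p^2)\big].\end{aligned} \tag{3.2}$$
The ingredients are
$$h_{jk}=-\tfrac12\min(j,k)+\tfrac1{12}\delta_{jk},$$
$$\tilde h_{jk}=\tfrac14\Big[(j+k)\ln\tfrac{j+k}2-|j-k|\ln\tfrac{|j-k|}2\Big]-\zeta'(-1)\delta_{jk},$$
$$f(N)=1-\tfrac12\ln(N^2+p^2)-\frac Np\arctan\frac pN,\qquad \Delta_j=-\int_0^\infty dy\,\frac{\mathrm{Im}[(j+iy)f(j+iy)]}{e^{\pi y}-1}.$$

### A. Lateral correlations and cusp singularities

Let $G_c$ denote $G$ at $p=t=0$ and $L=\infty$, and write $G_c(z,z)=\mathcal G_{\rm II}z^{1-\eta}$. For $z_{1,2}\ll1/p,\xi,L$ the short-distance expansion [7] reads
$$G=G_c+\mathcal G_{\rm II}A_1(z_1z_2)^{(\eta_\|-\eta)/2}\,\mathcal S(p,\xi,L)+\dots \tag{3.3}$$
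We normalize $\mathcal S(p,\infty,\infty)=p^{\eta_\|-1}$. The amplitudes of Ref. [1] are then given by
$$\mathcal S(0,\xi,\infty)=\frac{B_1}{A_1}\xi^{1-\eta_\|},\qquad \mathcal S(0,\infty,L)=\frac{C_1}{A_1}L^{1-\eta_\|}.$$

**Thickness cusp** (Appendix B):
$$\ln\frac{C_1}{A_1}=\Big(C_E+\frac{\pi^2}{18}-\ln\pi\Big)a+c_aa^2+c_\eta\eta+O(\epsilon^3), \tag{3.4}$$
$$c_a=-\frac{5\pi^2}{72}-\frac{7\pi^4}{3240}-\frac{\zeta(3)}{12}-\frac{C_E^2}2-\gamma_1-\frac{\pi^2C_E}{18}-\frac{2\pi^2}3\zeta'(-1)\simeq-0.3179,$$
$$c_\eta=7+13(C_E-\ln4\pi)+\frac{5\pi^2}9-\frac{2\pi^2}3\ln2-8\pi^2\zeta'(-1)-4\zeta'(2)-24R\simeq-0.883 .$$
Here $\gamma_1\simeq-0.07282$ is the first Stieltjes constant, and
$$R=\sum_{j\ge1} \frac{\Delta_j|_{p=0}-\frac16(1+\ln j)}{j^2}\simeq0.00906 .$$

**Temperature cusp** (Appendix C):
$$\ln\frac{B_1}{A_1}=a\ln2-\frac{\pi^2}{12}a^2+\Big(\frac{15}2-\pi^2+I\Big)\eta+O(\epsilon^3). \tag{3.5}$$
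With $q=\sqrt{\omega^2-1}$, $W=\sqrt{q^2+4/(1-\beta^2)}$ and $\Omega=\omega+W$,
$$I=\lim_{\Lambda\to\infty}\Big\{(12\ln2-3)\Lambda+\int_1^\Lambda q\,d\omega\int_0^1d\beta\,(P_b+P_s)\Big\}\simeq-0.44,$$
$$P_b=2\ln\frac{\Omega+1}{\Omega-1}+\frac4{\Omega+1},\qquad P_s=-\frac{12}\omega\ln\frac{1+\Omega}{1+W}-\frac{1+12\ln[(1+\Omega)/2q]}{1+\omega}.$$

The first-order terms of (3.4) and (3.5) agree with Ref. [1]. For $n=1$,
$$\ln\frac{B_1}{A_1}=0.231\,\epsilon-0.011\,\epsilon^2,\qquad \ln\frac{C_1}{A_1}=-0.0064\,\epsilon-0.055\,\epsilon^2 .$$
The one-loop correction to $C_1/A_1$ is accidentally small. At $\epsilon=1$ the new term is almost nine times larger.

| Three-dimensional Ising estimate | $B_1/A_1$ | $C_1/A_1$ |
|---|---|---|
| One loop [1] | 1.25 | 0.99 |
| Two loops, $\epsilon=1$ | 1.25 | 0.94 |
| Two loops, with $\eta_\parallel=1.550$ and $\eta=0.036$ [11] | 1.04 | 0.90 |

The difference between the last two rows is of third order. It indicates the uncertainty of the extrapolation and is not an error bound.

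### B. Perpendicular correlations

Let $\zeta=z_</z_>$ and $s=(1-a)/2$. The boundary expansion coefficients of Ref. [5], translated as in Ref. [6], give
$$G_c\propto(z_1z_2)^{(1-\eta)/2}\zeta^s\Big[1+\eta\sum_{N=3,5,\dots}c_N\zeta^{N-1}\Big],\qquad c_N=\frac{(N-3)(N+2)}{N^2(N-1)^2}. \tag{3.6}$$
This known result is a second check of (2.4). For $z_1\ne z_2$ the lateral integral of $4\mathcal G^3/\pi^2$ equals $z_>^{-3}\sum_{N\ \rm odd}(N-1)(N+4)\zeta^N$. Inverting $\partial_1^2\partial_2^2$ yields the same $c_N$.

At momentum $p$ the leading boundary block [12] replaces $\zeta^s$ by $2sI_s(pz_<)K_s(pz_>)$. Since $\sum c_N=19-13\ln2-\pi^2$, expansion for small $p$ gives
$$A_1=-4^{-s}\frac{\Gamma(1-s)}{\Gamma(1+s)}\big[1-(19-13\ln2-\pi^2)\eta\big]+O(\epsilon^3). \tag{3.7}$$
Equations (3.4), (3.5) and (3.7) fix all three amplitudes.

The product rule states that $G_{12}G_{23}=G_{22}G_{13}$ for $z_1\le z_2\le z_3$, where $G_{ij}=G(p,z_i,z_j,L,t)$. It requires $\partial_1\partial_2\ln G=0$ for $z_1<z_2$.

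For every $p$, $\xi$ and $L$, however, $\mathcal K$ behaves as $-|z-z'|^{-3}$ at short separation. Hence (2.6) contains the term $\frac\eta2|z_1-z_2|\ln|z_1-z_2|$, and
$$\partial_1\partial_2G\simeq-\frac{\eta}{2|z_1-z_2|}.$$
The function $G$ and its first derivatives are at most logarithmically singular. The rule therefore fails at order $\epsilon^2$ in every film.

### C. The susceptibility

Set $m=1$, $p=0$ and $\chi=\int\!\!\int G\,dz_1dz_2$. Equation (2.6) expresses $\chi$ through $G_0$ and
$$\int G_0\,dz'=1-\frac{e^{-z}+e^{z-L}}{1+e^{-L}}.$$
There are three kinds of self-energy terms.

1. The term $\mathcal K_b$ is diagonal in the sine basis. Poisson summation gives bulk and surface parts, a pure $e^{-L}$ from the simple poles at $k=\pm i$, and contributions of order $e^{-2L}$ or smaller.
2. Terms with images in both walls, or with images shifted by $2L$, are bounded by $e^{-2L}$ times a power of $L$.
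3. Every other term belongs to a single wall. It decays as $e^{-2z_>}$ times a power, where $z_>$ is the larger distance from that wall. When the other factors are expanded in $e^{-L}$, their first-order coefficients grow at most as $e^{z_>}$. The resulting integrals converge as $L\to\infty$.

Through two loops it follows that
$$\chi=\chi_bL+2\chi_s+\chi_fe^{-L/\xi}+O\big(L^ke^{-2L/\xi}\big)$$
for some $k$, with $\chi_b$, $\chi_s$ and $\chi_f$ independent of $L$. The prefactor exponent considered in Ref. [1] thus vanishes at order $\epsilon^2$.

## IV. Scattering cross section

Suppose the penetration depths are small compared with $1/p$, $\xi$ and $L$. The product of the incoming and outgoing waves is then proportional to $e^{-\kappa z}$ with $\mathrm{Re}\,\kappa>0$. The diffuse intensity is [1,13]
$$\Sigma\propto\int\!\!\int dz_1dz_2\,e^{-\kappa z_1-\kappa^*z_2}\,G .$$
Write (3.6) as $G_c=\mathcal G_{\rm II}(z_1z_2)^{(1-\eta)/2}X(\zeta)$ and insert (3.3). Relative to its value $\Sigma_c$ for the critical half-space at $p=0$,
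$$\frac{\Sigma}{\Sigma_c}=1+\frac{A_1\,\Gamma\big(1+\frac{\eta_\|-\eta}2\big)^2\,|\kappa|^{\eta-\eta_\|-2}\;\mathcal S(p,\xi,L)}{2\Gamma(3-\eta)\,\mathrm{Re}\int_0^1d\zeta\,\zeta^{(1-\eta)/2}X(\zeta)(\kappa\zeta+\kappa^*)^{\eta-3}}+\dots \tag{4.1}$$
The angles and optical constants enter only through a factor common to the three cusps. Ratios of measured cusp amplitudes therefore test (3.4) and (3.5) directly.

## V. Summary

For the $O(n)$ film with ordinary surfaces at $T\ge T_c$, the following results have been obtained.

1. The full correlation function is known to order $\epsilon^2$, Eqs. (2.2)–(2.6). At $T_c$ its vertex is explicit, Eqs. (3.1) and (3.2).
2. The thickness and temperature cusp amplitudes are given to the same order by Eqs. (3.4) and (3.5). The two-loop term lowers the Ising estimate of $C_1/A_1$ from $0.99$ to $0.90$–$0.94$.
3. The product rule fails at order $\epsilon^2$ for every momentum, temperature and thickness.
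4. The leading finite-size term of the susceptibility remains a pure exponential at this order.
5. The amplitude ratios appear in the cross section without optical prefactors, Eq. (4.1).

## Appendix A: Amplitudes

Let $b=\sqrt{p^2+m^2}$ and $\psi(z)=\sinh b(L-z)/\sinh bL$. At zeroth order $\mathcal S=\mathcal S_0=b\coth bL$. To order $\epsilon^2$ the effects of $V$ and $\eta\mathcal K$ add.

The potential behaves as $V\simeq(s^2-\frac14)/z^2$ near $z=0$. The solution regular at $z=L$ therefore has the form $z^{1/2-s}+Ez^{1/2+s}+\dots$. Forming the Green function shows that its contribution $\mathcal S_V$ to $\mathcal S$ is proportional to $E$.

For $\mathcal K$, note that the sine coefficients of $G_0(z_1,z)/z_1$ are those of $\psi$, proportional to $k/(k^2+b^2)$, multiplied by $\sin(kz_1)/kz_1$. Averaging $z_1$ and $z_2$ with a smooth weight turns this factor into a smooth cutoff. The correction to $\mathcal S$ is thus $\eta\langle\psi|\mathcal K|\psi\rangle$, with a cutoff on the normal wave numbers.

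At large wave numbers $\mathcal K$ equals the critical half-space kernel, up to relative terms $O(k^{-2}\ln^2k)$. Two regions depend on the cutoff.

- If both wave numbers are large, the contribution is independent of $p$, $\xi$ and $L$. It belongs to $G_c$.
- If only one is large, the kernel is linear in the other, $k'$. The sum $\frac2L\sum_{k'}k'^2/(k'^2+b^2)$ equals $-\mathcal S_0$ plus a constant.

A change of regulator therefore adds only a constant and a fixed multiple of $\mathcal S_0$. The same holds for each term of $\mathcal K$ separately. We use analytic regulators, for which the constant vanishes, and define
$$Q=\langle\psi|\mathcal K|\psi\rangle/\mathcal S_0 .$$
Let $Q_p$, $Q_\xi$ and $Q_L$ be its values when only $p$, $1/\xi$ or $1/L$ is nonzero. The coefficients of $\eta$ in (3.4) and (3.5) are $Q_L-Q_p$ and $Q_\xi-Q_p$. The multiple of $\mathcal S_0$ cancels in both.

## Appendix B: Two-loop results at $T_c$

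### 1. The vertex

For $L=\pi$, Poisson summation gives
$$\mathcal G=\frac2r\sum_j\sin jz\,\sin jz'\,e^{-jr},$$
$$\Gamma(2-\epsilon)\cos\frac{\pi\epsilon}2\;h_d=\sum_{q\ge1}q^{1-\epsilon}\cos2qz-\zeta(\epsilon-1)\equiv h+\epsilon\tilde h+\dots \tag{B1}$$
Hence $h=-\frac14(\sin^{-2}z-\frac13)$ and $h'=\tilde h+(1-C_E-\ln\ell)h$. The matrices $h_{jk}$ and $\tilde h_{jk}$ of Sec. III follow from (B1).

We use the cutoff $r>\delta$. The four-dimensional angular mean of $\ln(r/|x|)$ is $\frac12-\ln2$, so Pf corresponds to the replacement $\ln2\delta\to\ln\ell+\frac12$.

The double tadpole is
$$\frac1{\pi^2}\int\mathcal G^2h=8\sum_{jk}\sin jz\,\sin kz\,\frac{h_{jk}\,e^{-(j+k)\delta}}{j+k}.$$
Collect the terms with $|j-k|=2q$ and $j+k=2q$, and use $\sum_{q\ge1}\cos2qz=-\frac12$ inside the film. With $H_q$ the harmonic numbers, the result is
$$\sum_{q\ge1}\Big(3q-2qH_q-\frac1{6q}\Big)\cos2qz-2h\ln2\delta .$$
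Insertion into (2.3) gives (3.1).

In the sunset, three modes $n_1,n_2,n_3$ with sum $N$ produce the lateral integral
$$F(N)=\int_\delta^\infty\frac{dr}r\,e^{-Nr}\frac{\sin pr}{pr}=f(N)-\ln\delta-C_E+o(1).$$
Put $x_i=N-2n_i$, $\theta_j(x)=\delta_{x,j}-\delta_{x,-j}$ and $T_j=\sum_i\theta_j(x_i)-\theta_j(N)$. The product-to-sum formula for three sines gives
$$\frac4{\pi^2}(\mathcal G^3)_{jk}=4\sum_NF(N)\sum_{n_1+n_2+n_3=N}T_jT_k .$$

Each $x_i$ takes the values $|x|<N$, $x\equiv N$, with multiplicity $(N+x)/2-1$. A pair $(x_1,x_2)$ occurs once if $x_1+x_2>0$. Since $\theta_j$ is odd,
$$\sum_{x+y>0}\theta_j(x)\theta_k(y)=\tfrac12\sum_x\theta_j(x)\theta_k(x).$$
The inner sum is therefore nonzero in three cases only:

- it equals $3N$ for $j=k<N$ with $N\equiv j$;
- it equals $\frac12(j-1)(j-2)$ for $j=k=N$;
- it equals $-3\min(j,k)$ for $j\ne k$, $j\equiv k$ and $N=\max(j,k)$.

With a prime denoting half weight for the first term, this yields
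$$\frac4{\pi^2}(\mathcal G^3)_{jk}=-12\min(j,k)F(\max(j,k))+\delta_{jk}\Big[(2j^2+4)F(j)+12{\sum_{N=j,j+2,\dots}}'NF(N)\Big].$$

The subtracted term $\frac4{\pi^2}[\mathcal D^3]$ is diagonal, with entries $2j^2F(j)+6\int_j^\infty NF\,dN$. By the Abel–Plana formula, the sum minus the integral contributes $12\Delta_j$ for the part $f$ of $F$. It contributes $-2$ times the constant part of $F$. That constant, $-\ln(\ell/2)-C_E-\frac12$, therefore multiplies $24h_{jk}$ in total. Insertion into (2.4) gives (3.2).

### 2. The coefficient $c_a$

The potential $(2a-a^2)h=(s^2-\frac14)(\sin^{-2}z-\frac13)$ is of Pöschl–Teller form. Put $\lambda^2=p^2+a/6-a^2/12$. The solution regular at $z=\pi$ is $\sqrt{\sin z}\,P^{-s}_{-1/2+i\lambda}(-\cos z)$. The hypergeometric connection formula gives $E$. Normalizing to $p^{2s}$ at large $p$,
$$\mathcal S_V=\frac{|\Gamma(\frac12+s+i\lambda)|^2}{|\Gamma(\frac12+i\lambda)|^2}+a^2\langle\psi|v|\psi\rangle .$$
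At $p=0$ the logarithm of the first term is
$$-\ln\pi+\Big(C_E+\frac{\pi^2}{18}\Big)a+\Big(\frac{\pi^2}{72}-\frac{\zeta(3)}6-\frac{7\pi^4}{3240}\Big)a^2 .$$
For $\psi=1-z/\pi$ one has $\int\psi^2dz=\pi/3$ and $\int\psi^2\cos2qz\,dz=1/2\pi q^2$. Thus $v$ adds to the coefficient of $a^2$ the amount
$$\frac{\pi^2}3\Big[-\frac14-\frac{C_E}6-2\zeta'(-1)\Big]+\frac12\sum_q\frac{\rho_q}{q^2}.$$
The identity $2\sum_{q\le N}H_{q-1}/q=H_N^2-\sum_{q\le N}q^{-2}$ gives $\sum\rho_q/q^2=\zeta(3)/6-C_E^2-2\gamma_1$. Multiplying $\mathcal S_V$ by $L^{1-a}=\pi^{1-a}$ yields the $a$ terms of (3.4).

### 3. The coefficient $c_\eta$

For the first two terms of (3.2) we regulate with $\epsilon$ in (B1). The expectation value of (B1) is $\mathcal S_0J/2\epsilon$. For the half-space at $p=1$ and for the film at $p=0$, respectively,
$$J_p=\frac{\pi\epsilon/2}{\sin(\pi\epsilon/2)},\qquad J_L=\epsilon\Big[\zeta(1+\epsilon)-\frac{2\pi^2}3\zeta(\epsilon-1)\Big].$$
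If $J=1+J^{(1)}\epsilon+J^{(2)}\epsilon^2+\dots$, the contribution to $Q$ is $(13-12\ln2)J^{(1)}+12J^{(2)}$. The contribution to $Q_L-Q_p$ is therefore
$$(13-12\ln2)\Big(C_E+\frac{\pi^2}{18}\Big)-12\gamma_1-8\pi^2\zeta'(-1)-\frac{\pi^2}2. \tag{B2}$$

For the other terms we regulate with $\max(j,k)^{-\sigma}$. In the film, $f(j)=-\ln j$ and the sine coefficients of $\psi$ are $\sqrt{2/\pi}/j$. Summing over the smaller index gives
$$2\sum_jj^{-\sigma}\Big[-13\ln j+12\frac{\ln j}j\,\delta_{j\,\rm even}+\frac{4\ln j-12\Delta_j}{j^2}\Big]$$
$$=\frac{12}{\sigma^2}+12\gamma_1+12C_E\ln2-6\ln^22-13\ln2\pi-4\zeta'(2)-\frac{2\pi^2}3-24R. \tag{B3}$$

In the half-space, sums at fixed parity become $\frac12\int dk$, and $4f+12\Delta$ drops out. With $U(k)=k(k-\arctan k)/(1+k^2)$ the corresponding expression is
$$\frac2\pi\int_0^\infty dk\,k^{-\sigma}\Big[12U(k)f(k)-\frac{k^2\ln(1+k^2)}{2(1+k^2)}\Big]. \tag{B4}$$
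The regulator may be replaced by $(1+k^2)^{-\sigma/2}$. Substituting $k=\cot\vartheta$ and integrating by parts gives
$$\int_0^\infty U\,(1+k^2)^{-\sigma/2}dk=-\frac1{\sigma(1-\sigma)}\int_0^{\pi/2}\sin^\sigma\vartheta\,d\vartheta,$$
$$\frac2\pi\int_0^\infty U\,(1-k\,\mathrm{arccot}\,k)\,dk=\frac12-\frac{\pi^2}{24}. \tag{B5}$$
The $\sigma$ derivative of the first identity supplies the logarithmic part of $f$. The last term of (B4) contributes $\ln2-1$. Altogether (B4) equals
$$\frac{12}{\sigma^2}-7+13\ln2-\pi^2-6\ln^22. \tag{B6}$$
The combination (B2) + (B3) − (B6) is $c_\eta$. If $p$ is kept general, all logarithms of $p$ cancel in $Q_p$. This confirms that the kernel reproduces $\eta_\|=2-a$ at second order.

For the value of $R$, the differences $\Delta_j-\frac16(1+\ln j)$ are $0.008230$, $0.002491$, $0.001169$ and $0.000672$ for $j=1,\dots,4$. For larger $j$ they are given accurately by $1/90j^2-2/315j^4$.

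## Appendix C: Two-loop results above $T_c$

### 1. The terms in $a$

Take $L=\infty$. The coefficients do not depend on $n$, so we may set $n=\infty$, where $a=\epsilon$ and $\eta=0$. The bare one-loop potential is
$$-\int_m^\infty d\omega\,\rho(\omega)e^{-2\omega z},\qquad \rho=\frac{c_1gN_d\,(\omega^2-m^2)^s}{\Gamma(2-\epsilon)}.$$
In the bare function $-\langle\partial_z\phi\,\partial_z\phi\rangle$ at the wall, the iterated tadpole and the double tadpole together contribute
$$\int\!\!\int\frac{d\omega\,d\omega'\,\rho(\omega)\rho(\omega')}{8(b+\omega)(b+\omega')(b+\omega+\omega')}\Big[-1+\frac{2\omega}{\omega+\omega'}\Big].$$
This vanishes by the symmetry $\omega\leftrightarrow\omega'$. What remains is
$$b-\frac12\int\frac{\rho\,d\omega}{b+\omega}\equiv b\Big(1+\frac{\bar gJ}\epsilon\Big),$$
where $\bar g=c_1gN_d\mu^{-\epsilon}/2$ and $J=1+O(\epsilon)$.

After a rescaling of $\mu$, the coupling renormalization is $\bar g=w/(1-w/\epsilon)$ with $w^*=\epsilon$. Multiplication by the surface renormalization factor $1-w/\epsilon$ gives $b[1+w(J-1)/\epsilon]$. At the fixed point this is $bJ$. Hence, by analytic continuation in $s$,
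$$\mathcal S_V\propto\int_m^\infty\frac{(\omega^2-m^2)^s\,d\omega}{b+\omega}.$$
The cases $p=0$ and $m=0$ are beta integrals. Their ratio is $\sqrt\pi/[\Gamma(1-s)\Gamma(\frac12+s)]$, whose logarithm gives the $a$ terms of (3.5).

### 2. The term in $\eta$

Set $m=1$, $p=0$ and $\psi=e^{-z}$. Let one line carry lateral momentum $q$ and energy $\omega=\sqrt{q^2+1}$. Combine the other two lines by the spectral representation
$$\mathcal D^2(q,z)=\pi^2\int dW\,\beta\,e^{-W|z|},\qquad W^2=q^2+M^2,\qquad \beta=\sqrt{1-4/M^2}.$$
Then $\varrho\,d\Omega=4q\,d\omega\,\beta\,dW$ with $\Omega=\omega+W$.

**Bulk part.** Equation (2.5) gives
$$\langle\psi|\mathcal K_b|\psi\rangle=\lim_{\Lambda\to\infty}\Big[\int^\Lambda\frac{2\Omega\varrho\,d\Omega}{(\Omega+1)^2(\Omega-1)}-\Lambda+\ln\Lambda\Big].$$
At large $\Omega$ the variable $x=2\omega/\Omega$ has density $2x$ on $[0,1]$. Cutting off $\omega$ instead of $\Omega$ therefore changes the subtraction to $4\Lambda-\ln2\Lambda-\frac12$. Integration by parts in $W$ then gives
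$$\int_1^\Lambda q\,d\omega\int_0^1d\beta\,P_b-4\Lambda+\ln2\Lambda+\tfrac12. \tag{C1}$$
The corresponding part of $Q_p$ is $\ln2-1$, as found after (B5).

**Surface part.** Suppressing the lateral argument,
$$\mathcal G^3-[\mathcal D^3]=-3\mathcal D^2(z-z')\mathcal D(z+z')+3\mathcal D(z-z')\mathcal D^2(z+z').$$
This contributes
$$12\int q\,d\omega\int dW\,\beta\,\frac{W-\omega}{(1+\omega)(1+W)(1+\Omega)}.$$
The prescription Pf replaces the logarithm of the upper limit of $W$ by $\frac12-C_E-\ln(\ell/2)$. The local terms follow from
$$h=-\int q\,d\omega\,e^{-2\omega z},\qquad h'=-\int q\,d\omega\,e^{-2\omega z}\,(1-C_E-\ln\ell q).$$
After integration by parts in $W$, the sum of these contributions is
$$\int_1^\Lambda q\,d\omega\int_0^1d\beta\,P_s. \tag{C2}$$

To match regulators, we subtract the same expression for the massless kernel at $p=0$, keeping $\psi=e^{-z}$. The difference converges. In the massless expression $q=W=\omega$ and the lower limit is zero, so it equals
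$$-(12\ln2+1)\Lambda+\ln\Lambda-12\ln2+\pi^2+6\ln^22. \tag{C3}$$

This massless quantity differs from the surface part of $Q_p$ only in that $f(k)$ in (B4) is replaced by $-\ln k$. We use (B5) and
$$\frac1\pi\int_0^\infty U\ln(1+k^{-2})\,dk=1-\ln2-\frac{\pi^2}{24}+\frac12\ln^22 .$$
The difference is
$$\frac{24}\pi\int_0^\infty U\,(-\ln k-f)\,dk=6-12\ln2+6\ln^22. \tag{C4}$$
Finally,
$$Q_\xi-Q_p=(\mathrm C1)-(\ln2-1)+(\mathrm C2)-(\mathrm C3)+(\mathrm C4)=I+\tfrac{15}2-\pi^2,$$
which is the coefficient in (3.5).

### 3. Value of $I$

The integral defining $I$ is exact. Its decimal value is the following quadrature by hand.

Write $I=\int_0^1d\beta\,I(M)$ and $l=\ln M$. Splitting the $\omega$ integral at $1\ll q\ll M$ gives
$$I(M)=\Big(6\pi-\frac{80}3\Big)M+6l^2+l+2\pi^2-\frac{23}4+\frac{8l+1.2160}M+\frac{\frac16-10l}{M^2}+\frac{\frac{25}3l-1.8442}{M^3}+r(M).$$
Since $\int_0^1d\beta\,M^{-k}=\Gamma(1+k/2)^2/\Gamma(2+k)$, the explicit terms contribute $-0.246$.

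The trapezoidal rule in $\mathrm{arcosh}\,\omega$, with the $\ln(q/\omega)$ term integrated exactly, gives $I(2)\simeq3.80$ and $I(3.086)\simeq0.915$. The corresponding remainders are $r\simeq-0.311$ and $-0.102$. Interpolating $r$ by $(r_1+r_2l)/M^4$ adds $-0.196$, so that $I\simeq-0.44$.
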